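\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\newcommand{\bE}{\partial^* E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[The strong quantitative Wulff inequality]{A short proof of the strong quantitative Wulff inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A direct transport argument shows that, for every surface tension, the anisotropic isoperimetric deficit controls the squares of the asymmetry index and of Neumayer's oscillation index. The constant is dimensional when the Wulff shape is centered, and an example shows that it cannot be dimensional for all positions of the origin.
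\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Wulff inequality and its stability}
Let $n\ge2$ and $n'=n/(n-1)$. Among subsets of $\Rn$ of a given volume, balls have the least perimeter. The Wulff inequality is the version of this fact in which the cost of a piece of boundary depends on its orientation. A \emph{surface tension} is a convex, positively $1$-homogeneous function $f:\Rn\to[0,\infty)$ that vanishes only at the origin. It need not be even. Its \emph{surface energy}, \emph{Wulff shape}, and \emph{gauge function} are
\begin{gather*}
\Phi(E)=\int_{\bE}f(\nu_E)\dH,\qquad K=\{x: x\cdot\nu<f(\nu)\text{ for all }\nu\in S^{n-1}\},\\
f_*(x)=\sup\{x\cdot\nu: f(\nu)\le1\}.
\end{gather*}
Here and below, $E$ is a set of finite perimeter with $0<|E|<\infty$, with reduced boundary $\bE$ and outer unit normal $\nu_E$. The Wulff inequality asserts that the \emph{deficit}
\[
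\delta_\Phi(E)=\frac{\Phi(E)}{n|K|^{1/n}|E|^{1/n'}}-1
\]
is nonnegative. Equality holds for $E=K$, as $\Phi(K)=n|K|$.

The stability problem asks how close to $K$ a set of small deficit must be. Closeness in volume is measured by the \emph{asymmetry index}
\[
\alpha_\Phi(E)=\inf\Big\{\frac{|E\Delta(y+rK)|}{|E|}: y\in\Rn,\ |rK|=|E|\Big\}.
\]
The sharp estimate $\alpha_\Phi(E)^2\le C(n)\delta_\Phi(E)$ is due to Fusco, Maggi, and Pratelli \cite{FMP08} for the perimeter. For general $f$ it is due to Figalli, Maggi, and Pratelli \cite{FiMP10}, following a non-sharp result in \cite{EFT05}. Closeness of the normals is measured by the \emph{oscillation index}
\[
\beta_\Phi(E)=\inf_{y\in\Rn}\bigg(\frac1{n|K|^{1/n}|E|^{1/n'}}\int_{\bE}\Big[f(\nu_E)-\nu_E\cdot\frac{x-y}{f_*(x-y)}\Big]\dH\bigg)^{1/2},
\]
introduced for the perimeter by Fusco and Julin \cite{FJ14} and in general by Neumayer \cite{Neu16}. Fusco and Julin proved that $\beta_\Phi^2\le C(n)\delta_\Phi$ in the Euclidean case. The main theorem of \cite{Neu16}, Theorem 1.1 there, is the inequality
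\begin{equation}\label{neu}
\alpha_\Phi(E)^2+\beta_\Phi(E)^{4n/(n+1)}\le C(n)\,\delta_\Phi(E)
\end{equation}
for arbitrary $f$. The same paper predicts that the optimal power of $\beta_\Phi$ is $2$, and proves this, with constants depending on $f$, for uniformly elliptic tensions and for planar crystalline ones. DeMason \cite{DeM24} treated crystalline tensions in all dimensions, using a rigidity theorem of Figalli and Zhang \cite{FZ22}.

All these proofs of oscillation estimates argue by contradiction, through the selection principle of Cicalese and Leonardi \cite{CL12} and the regularity or structure of almost-minimizers. For the perimeter, Hensel and Laux \cite{HL26} recently replaced this machinery by a calibration argument, combined with graph approximations, spherical harmonics, and compactness.

\subsection{Statements of the main results}
We give a short, direct proof of the inequality with the optimal power, for every surface tension.

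\begin{theorem}\label{main}
Let $f$ be a surface tension, and let $\kappa\ge1$ be such that $f(-\nu)\le\kappa f(\nu)$ for all $\nu$, or equivalently $-K\subset\kappa K$. Then
\begin{equation}\label{sharp}
\alpha_\Phi(E)^2+\beta_\Phi(E)^2\le C(n,\kappa)\,\delta_\Phi(E)
\end{equation}
for all sets $E$ of finite perimeter with $0<|E|<\infty$.
\end{theorem}

One may always take $\kappa=\max_{S^{n-1}}f/\min_{S^{n-1}}f$. So Theorem~\ref{main} contains the sharp results of \cite{FJ14,Neu16,DeM24} just described. The power of $\beta_\Phi$ cannot be lowered, since $\beta_\Phi^2\ge\delta_\Phi$ by \eqref{betabulk} below.

Call $K$ \emph{centered} if $-K\subset nK$. This holds if $f$ is even. It also holds if the origin is the barycenter of $K$ or the center of its John ellipsoid \cite{John48,Sch14}. Translating $K$ adds a linear function to $f$ and does not change $\Phi$. Thus every surface energy is induced by a tension with a centered Wulff shape.

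\begin{corollary}\label{cor}
If $K$ is centered, then \eqref{sharp} holds with a constant depending only on $n$, and \eqref{neu} holds whenever $\delta_\Phi(E)\le1$. The bound $\alpha_\Phi(E)^2\le C(n)\delta_\Phi(E)$ holds for every $f$ and every $E$.
\end{corollary}

In \cite{Neu16}, inequality \eqref{neu} is stated with neither a bound on the deficit nor a condition on the origin. We do not prove it in that form, because it is false if either proviso is dropped. Some bound on the deficit is needed since $\beta_\Phi^2\ge\delta_\Phi$ and $4n/(n+1)>2$. The second point is less evident. Unlike $\alpha_\Phi$ and $\delta_\Phi$, the index $\beta_\Phi$ depends on where the origin lies in $K$.

\begin{theorem}\label{counter}
Let $n\ge2$ and $0<\sigma<4$. There is no constant $C$ such that $\beta_\Phi(E)^\sigma\le C\delta_\Phi(E)$ for all surface tensions on $\Rn$ and all sets $E$ with $\delta_\Phi(E)\le1$. In particular, there is none for $\sigma=4n/(n+1)$.
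\end{theorem}

The discrepancy comes from Step 5 of the proof of \cite[Theorem 1.1]{Neu16}. That step normalizes $K$ by an affine map, whereas $\beta_\Phi$ is invariant only under linear maps. For small deficits, the argument there gives \eqref{neu} with a constant depending also on $\max f/\min f$ in general, and with a dimensional constant when the John ellipsoid is centered at the origin. Theorem~\ref{main} and Corollary~\ref{cor} contain both statements, with a better exponent.

\subsection{Discussion of the proof}
As in \cite{FiMP10}, which quantifies Gromov's proof of the Wulff inequality \cite{MS86}, we start from the Brenier map $T$ from $E$ to $K$. From that paper we take the use of the deficit to control $\nabla T-\Id$ in $E$ and $1-f_*(T)$ on $\bE$, the idea of applying a trace inequality to the components of $x-T(x)$, and the use of John's theorem. The identity \eqref{betabulk}, which turns $\beta_\Phi$ into a volume integral, comes from \cite{FJ14,Neu16}. The argument is then completed by three observations.

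First, for functions with values in $[0,1]$, a Poincar\'e and trace inequality holds on $E$ itself, up to an additive error of the size of the deficit. It follows in a few lines from the divergence theorem for $\psi T$ and the Sobolev inequality. This replaces the passage to a maximal good subset of $E$ in \cite{FiMP10}. It also lets us work with a mollification of $T$, so that no traces of $BV$ maps are needed. (A regular substitute for the Brenier map is also used in \cite{CGPRS22}.)

Second, we apply this inequality to truncated \emph{squares} of the components of $x-T(x)$, as in Cheeger's classical argument \cite{Che70}. This bounds $\int_{\bE}\min\{|f_*-1|,1\}^2$ linearly by the deficit. For the ball, the same quantity is controlled by the relative energy of \cite{HL26}.

Third, the convexity of $f_*$ and two integrations by parts convert this boundary estimate into the volume estimate we need.

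No stability theorem is assumed, and the result of \cite{FiMP10} is reproved along the way. There is no selection principle, regularity theory, or compactness argument, and no reduction to bounded sets or to small deficit. All constants can be computed.

Section~\ref{prelim} recalls the classical tools. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{general}. Section~\ref{origin}, which is independent of Section~\ref{general}, contains the example behind Theorem~\ref{counter}.

\section{Preliminaries}\label{prelim}

\subsection{Sets of finite perimeter and the Brenier map}
We refer to \cite{Mag12} for background. The divergence theorem
\[
\int_E\DIV Z\,dx=\int_{\bE}Z\cdot\nu_E\dH
\]
holds for every bounded field $Z$ that is locally Lipschitz away from one point and has $\DIV Z\in L^1(E)$. Indeed, it holds for compactly supported Lipschitz fields by mollification. Cutting off within distance $\e$ of the point and beyond distance $1/\e$ produces gradient terms of size $O(\e^{n-1})$ and $O(\e|E|)$.

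The functional form of the Wulff inequality is the Sobolev inequality $n|K|^{1/n}\|w\|_{L^{n'}}\le\int f(-\nabla w)\,dx$ for nonnegative $w\in W^{1,1}(\Rn)$; see \cite[Appendix I]{MS86} and \cite{FiMP10}. Let $\psi\ge0$ be bounded and Lipschitz. Applying this inequality to mollifications of $\psi\chi_E$ and using Jensen's inequality, we get
\begin{equation}\label{sobolev}
n|K|^{1/n}\|\psi\|_{L^{n'}(E)}\le\int_Ef(-\nabla\psi)\,dx+\int_{\bE}\psi f(\nu_E)\dH .
\end{equation}

We use the Brenier--McCann theorem \cite{Bre91,McC95,McC97} in the following form. If $|E|=|K|$, there is a convex function $\varphi:\Rn\to\mathbb R$ with $\nabla\varphi\in\overline K$ a.e.\ in $\Rn$ such that
\begin{equation}\label{brenier}
\int_E\zeta(\nabla\varphi)\,dx=\int_K\zeta\,dx\quad\text{for all }\zeta\in C(\Rn),\qquad \det A=1\ \text{ a.e.\ in }E.
\end{equation}
Here $A$ is the density of the absolutely continuous part of the positive semidefinite matrix-valued measure $D^2\varphi$. (To make a Brenier potential finite with gradient in $\overline K$ on all of $\Rn$, replace it by the supremum of its affine minorants with slope in $\overline K$. Its gradient is unchanged a.e.\ in $E$.)

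\subsection{The gauge function}
The function $f_*$ is convex and positively $1$-homogeneous, $K=\{f_*<1\}$, and $x\cdot\nu\le f_*(x)f(\nu)$. For a.e.\ $x$ and all $z$,
\begin{equation}\label{gauge}
x\cdot\nabla f_*(x)=f_*(x),\qquad z\cdot\nabla f_*(x)\le f_*(z).
\end{equation}
Hence, for $\eta\in C^1([0,\infty))$,
\begin{equation}\label{radial}
\DIV\Big(\eta(f_*)\frac{x}{f_*}\Big)=\eta'(f_*)+(n-1)\frac{\eta(f_*)}{f_*}\qquad\text{a.e.}
\end{equation}
Since $|\{f_*<t\}|=t^n|K|$, we also have $(n-1)\int_K dx/f_*=n|K|$.

\subsection{Properties of $\alpha_\Phi$, $\beta_\Phi$, and $\delta_\Phi$}\label{props}
By \eqref{radial} with $\eta=1$ and the divergence theorem,
\begin{equation}\label{betagamma}
\beta_\Phi(E)^2=\frac{\Phi(E)-(n-1)\gamma_\Phi(E)}{n|K|^{1/n}|E|^{1/n'}},\qquad\text{where }\gamma_\Phi(E)=\sup_{y\in\Rn}\int_E\frac{dx}{f_*(x-y)}.
\end{equation}
If $|E|=|K|$, then
\[
\int_K\frac{dx}{f_*}-\int_E\frac{dx}{f_*}=\int_{\Rn}(\chi_E-\chi_K)\Big(1-\frac1{f_*}\Big)dx=\int_{E\Delta K}\Big|1-\frac1{f_*}\Big|\,dx.
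\]
Applying this to the translates of $E$, we obtain, for $|E|=|K|$,
\begin{equation}\label{betabulk}
\beta_\Phi(E)^2=\delta_\Phi(E)+\frac{n-1}{n|K|}\inf_{y\in\Rn}\int_{(E-y)\Delta K}\Big|1-\frac1{f_*}\Big|\,dx .
\end{equation}

The quantities $\alpha_\Phi,\beta_\Phi,\delta_\Phi$ do not change when $E$ is translated or dilated. Nor do they change when $(E,K)$ is replaced by $(LE,LK)$ with $L$ linear and invertible. Indeed, the gauge of $LK$ is $f_*\circ L^{-1}$, and $\Phi(E)=\sup\{\int_E\DIV Z\,dx: Z\in C^1_c(\Rn;\overline K)\}$. So volumes, $\Phi(E)$, and $\gamma_\Phi(E)$ are all multiplied by $|\det L|$. Finally, translating $K$ does not change $\Phi$, because $\int_{\bE}\nu_E\dH=0$. Therefore it does not change $\alpha_\Phi$ or $\delta_\Phi$.

Suppose that $-K\subset\kappa K$, so that $K\subset\kappa(K\cap-K)$. By John's theorem for symmetric bodies \cite{John48}, there is a linear map $L$ with $B_1\subset L(K\cap-K)\subset B_{\sqrt n}$. In proving Theorem~\ref{main}, we may therefore assume that
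\begin{equation}\label{normal}
|E|=|K|,\qquad B_1\subset K\subset B_R,\qquad R=\kappa\sqrt n.
\end{equation}
Then $|\nu|\le f(\nu)\le R|\nu|$, and $f_*$ is $1$-Lipschitz.

\section{Stability for an arbitrary surface tension}\label{general}

Throughout this section we assume \eqref{normal} and fix a number
\[
d>\Phi(E)-n|K|=n|K|\,\delta_\Phi(E).
\]
Constants $C$, $C_0$ depend only on $n$ and $R$, and $|\cdot|$ is the Hilbert--Schmidt norm on matrices. We need three lemmas. The first records what the deficit says about a mollified Brenier map.

\begin{lemma}\label{field}
There are a smooth Lipschitz map $T:\Rn\to\overline K$ and a continuous function $q\ge0$ such that
\begin{equation}\label{pointwise}
|\DIV T-n|\le q,\qquad|\nabla T-\Id|\le q+2\sqrt q,
\end{equation}
and, with $e=f(\nu_E)-T\cdot\nu_E\ge0$ on $\bE$,
\begin{equation}\label{integral}
\int_{\bE}e\dH+\int_Eq\,dx\le d,\qquad\int_Ef_*(T)\,dx\le\int_Kf_*\,dx+d.
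\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ and $A$ be as in \eqref{brenier}, and let $T_k=\nabla\varphi*\rho_k$, where the $\rho_k$ are standard mollifiers. Each $T_k$ is smooth and Lipschitz, takes values in $\overline K$, and has a symmetric, positive semidefinite gradient. By Lebesgue's differentiation theorem for measures, $T_k\to\nabla\varphi$ and $\nabla T_k=D^2\varphi*\rho_k\to A$ a.e. Set
\[
S_k=\sqrt{\nabla T_k},\qquad\theta_k=(n-\tr S_k)_+,\qquad q_k=\DIV T_k-n+4\theta_k.
\]
We have $0\le\theta_k\le n$. Also $\tr\sqrt A\ge n(\det A)^{1/2n}=n$ a.e.\ in $E$, by the arithmetic-geometric mean inequality. Dominated convergence then gives $\int_E\theta_k\,dx\to0$. Moreover,
\[
0\le|S_k-\Id|^2=\DIV T_k-n+2(n-\tr S_k)\le\DIV T_k-n+2\theta_k .
\]
It follows that $|S_k-\Id|^2\le q_k$ and that $n-\DIV T_k\le2\theta_k\le q_k$, while clearly $\DIV T_k-n\le q_k$. Since $\nabla T_k-\Id=(S_k-\Id)^2+2(S_k-\Id)$, the pair $(T_k,q_k)$ satisfies \eqref{pointwise}. By the divergence theorem,
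\[
\int_{\bE}\big(f(\nu_E)-T_k\cdot\nu_E\big)\dH+\int_Eq_k\,dx=\Phi(E)-n|K|+4\int_E\theta_k\,dx.
\]
Finally, $\int_Ef_*(T_k)\,dx\to\int_Kf_*\,dx$ by \eqref{brenier} and dominated convergence. So \eqref{integral} holds for $k$ large.
\end{proof}

Fix such $T$ and $q$. The next lemma is a Poincar\'e and trace inequality with error $d$.

\begin{lemma}\label{trace}
If $\psi:\Rn\to[0,1]$ is Lipschitz and $|E\cap\{\psi>0\}|\le|E|/2$, then
\[
\int_E\psi\,dx+\int_{\bE}\psi\dH\le C_0\Big(\int_E|\nabla\psi|\,dx+d\Big).
\]
\end{lemma}

\begin{proof}
The divergence theorem for $\psi T$, together with \eqref{pointwise} and \eqref{integral}, gives
\begin{equation}\label{trace1}
\begin{split}
\int_{\bE}\psi f(\nu_E)\dH&=\int_{\bE}\psi e\dH+\int_E\big(\psi\DIV T+T\cdot\nabla\psi\big)dx\\
&\le n\int_E\psi\,dx+R\int_E|\nabla\psi|\,dx+d.
\end{split}
\end{equation}
By H\"older's inequality, $\int_E\psi\,dx\le(|K|/2)^{1/n}\|\psi\|_{L^{n'}(E)}$. Hence \eqref{sobolev} and \eqref{trace1} yield
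\[
2^{1/n}n\int_E\psi\,dx\le n\int_E\psi\,dx+2R\int_E|\nabla\psi|\,dx+d .
\]
As $2^{1/n}>1$, this bounds $\int_E\psi\,dx$. The boundary integral is then bounded by \eqref{trace1}, since $f(\nu_E)\ge1$.
\end{proof}

For each $i$, let $y_i$ be a median of $x_i-T_i(x)$ on $E$. Replace $E$, $T$, and $q$ by $E-y$, $T(\cdot+y)$, and $q(\cdot+y)$; this preserves both lemmas. The components of
\[
v(x)=x-T(x)
\]
now satisfy $|E\cap\{\pm v_i>0\}|\le|E|/2$. Define
\[
u=\min\{|v|,1\},\qquad h=\min\{|f_*-1|,1\}.
\]

\begin{lemma}\label{quadratic}
We have $\displaystyle\int_Eu^2\,dx+\int_{\bE}(u^2+h^2)\dH\le Cd$.
\end{lemma}

\begin{proof}
Let $\psi$ be one of the $2n$ functions $\min\{(\pm v_i)_+,1\}^2$. By \eqref{pointwise} and Young's inequality,
\[
|\nabla\psi|\le2\sqrt\psi\,|\nabla T-\Id|\le2q+4\sqrt{\psi q}\le\frac{\psi}{2C_0}+(2+8C_0)q\qquad\text{a.e.}
\]
Insert this in Lemma~\ref{trace} and absorb $\frac12\int_E\psi\,dx$ on the left. This gives $\int_E\psi\,dx+\int_{\bE}\psi\dH\le Cd$. The sum of the $2n$ functions is at least $u^2$, so both bounds for $u$ follow.

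On $\bE$ we have $e\ge(1-f_*(T))f(\nu_E)\ge1-f_*(T)\ge0$, and therefore $|f_*-1|\le|v|+e$. Thus $h\le u+\min\{e,1\}$, so $h^2\le2u^2+2e$. The bound for $h$ now follows from \eqref{integral}.
\end{proof}

It remains to pass from $\bE$ to $E\Delta K$.

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{Step 1: We show that}
\begin{equation}\label{bulk}
\int_{E\Delta K}h\,dx\le Cd.
\end{equation}
Let $g=\min\{f_*-1,(3-f_*)_+\}$. This function is $1$-Lipschitz and satisfies $|g|\le h\le1$. It is supported in $\{f_*\le3\}$, where $|v|\le4R$ and hence $|v|\le4Ru$. We claim that
\begin{equation}\label{convexity}
\min\{f_*,2\}-f_*(T)\le\nabla g\cdot v+(4R+2)u^2\qquad\text{a.e.}
\end{equation}
Where $f_*<2$, we have $\nabla g\cdot v=\nabla f_*\cdot(x-T)\ge f_*-f_*(T)$ by \eqref{gauge}. Where $f_*>2$, we have $|v|\ge f_*-f_*(T)>1$, so $u=1$. There the left side of \eqref{convexity} is at most $2$, and $|\nabla g\cdot v|\le4R$. This proves the claim.

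The divergence theorem for $gv$ and Lemmas~\ref{field} and~\ref{quadratic} give
\begin{align*}
\int_E\nabla g\cdot v\,dx&=\int_{\bE}g\,v\cdot\nu_E\dH+\int_Eg\,(\DIV T-n)\,dx\\
&\le4R\int_{\bE}hu\dH+\int_Eq\,dx\le Cd.
\end{align*}
Integrating \eqref{convexity} over $E$, and using Lemma~\ref{quadratic} and the second inequality in \eqref{integral}, we find that
\[
\int_E\min\{f_*,2\}\,dx-\int_Kf_*\,dx\le Cd.
\]
Since $|E|=|K|$, the left side equals $\int(\chi_E-\chi_K)(\min\{f_*,2\}-1)\,dx=\int_{E\Delta K}h\,dx$. This proves \eqref{bulk}.

\medskip
\noindent\textit{Step 2: The oscillation index.}
Let $Z=(1-f_*)_+^2\,x/f_*$. This field vanishes outside $K$ and satisfies $|Z|\le Rh^2$. By \eqref{radial}, $\DIV Z=(n-1)h^2/f_*-2h$ in $K$. As $\int_K\DIV Z\,dx=0$, Lemma~\ref{quadratic} gives
\[
\int_{K\setminus E}\Big((n-1)\frac{h^2}{f_*}-2h\Big)dx=-\int_E\DIV Z\,dx\le R\int_{\bE}h^2\dH\le Cd.
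\]
By \eqref{bulk}, it follows that $\int_{K\setminus E}h^2/f_*\,dx\le Cd$. Now $|1-1/f_*|$ equals $h+h^2/f_*$ in $K$ and is at most $h$ outside $K$. Hence $\int_{E\Delta K}|1-1/f_*|\,dx\le Cd$, and \eqref{betabulk} gives $\beta_\Phi(E)^2\le Cd$.

\medskip
\noindent\textit{Step 3: The asymmetry index.}
For every $t>0$, \eqref{bulk} yields
\[
|K\setminus E|\le|K\cap\{h\le t\}|+\frac1t\int_{K\setminus E}h\,dx\le n|K|t+\frac{Cd}t .
\]
Taking $t=\sqrt d$, we get $\alpha_\Phi(E)^2\le(2|K\setminus E|/|K|)^2\le Cd$.

The translation of $E$ made above depends on $d$, but it does not affect $\alpha_\Phi(E)$ or $\beta_\Phi(E)$. We may therefore let $d$ decrease to $n|K|\delta_\Phi(E)$, which proves \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $K$ is centered, apply Theorem~\ref{main} with $\kappa=n$. If also $\delta_\Phi(E)\le1$, then, as $2n/(n+1)\ge1$,
\[
\beta_\Phi(E)^{4n/(n+1)}\le\big(C(n)\delta_\Phi(E)\big)^{2n/(n+1)}\le C(n)^{2n/(n+1)}\delta_\Phi(E),
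\]
which gives \eqref{neu}. For general $f$, translate $K$ so that it is centered. By Section~\ref{props}, this changes neither $\alpha_\Phi$ nor $\delta_\Phi$.
\end{proof}

\section{The position of the origin in the Wulff shape}\label{origin}

We prove Theorem~\ref{counter} by letting the origin approach the apex of a pyramid.

\begin{example}
Write $x=(x',x_n)$ and $\|x'\|=\max_{i<n}|x_i|$. For $0<\eta<1$ and $0<\e<1$, let
\begin{gather*}
K_0=\{\|x'\|<x_n<1\},\qquad K_\eta=K_0-\eta e_n,\\
E_\e=\{0<x_n<1,\ |x_1|<x_n+\e,\ |x_i|<x_n\text{ for }1<i<n\}.
\end{gather*}
The open convex set $K_\eta$ contains the origin, so its support function is a surface tension with Wulff shape $K_\eta$. We mark the associated quantities with $\eta$.

We first compute the deficit. The surface energy does not depend on $\eta$ and can be computed with the support function of $K_0$. That function equals $1$ at $e_n$. It vanishes at $-e_n$ and at $\pm e_i-e_n$ for $i<n$, and hence at the normals to all other faces of $E_\e$. So only the top face contributes, and
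\[
\Phi_\eta(E_\e)=2^{n-1}(1+\e),\qquad|K_\eta|=\frac{2^{n-1}}n,\qquad|E_\e|=(1+n'\e)|K_\eta|.
\]
Thus $n|K_\eta|^{1/n}|E_\e|^{1/n'}=2^{n-1}(1+n'\e)^{1/n'}$, and for every $\eta$,
\begin{equation}\label{exdeficit}
\delta_\eta(E_\e)=\frac{1+\e}{(1+n'\e)^{1/n'}}-1=\frac{\e^2}{2(n-1)}+O(\e^3).
\end{equation}

Next we estimate the oscillation index. The gauge of $K_\eta$ is
\[
f_*^\eta(x)=\max\Big\{\frac{x_n}{1-\eta},\ \frac{\|x'\|-x_n}{\eta}\Big\}.
\]
As $\eta\to0$, the function $1/f_*^\eta$ converges a.e.\ to the function $w$ that equals $1/x_n$ on $\{\|x'\|<x_n\}$ and $0$ elsewhere. Since $K_\eta\subset B_{\sqrt n}$, both functions lie between $0$ and $\sqrt n/|x|$. Therefore, for all $y\in\Rn$ and $r>0$,
\[
\int_{E_\e}\Big|\frac1{f_*^\eta(x-y)}-w(x-y)\Big|\,dx\le\int_{B_r}\Big|\frac1{f_*^\eta}-w\Big|\,dx+\frac{\sqrt n\,|E_\e|}r .
\]
Letting $\eta\to0$ (by dominated convergence) and then $r\to\infty$, we see that $\gamma_\eta(E_\e)\to\sup_y\int_{E_\e}w(x-y)\,dx$.

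Fix $y$ and $t\in(0,1)$. On the slice $E_\e\cap\{x_n=t\}$, the function $w(x-y)$ can be nonzero only in the box
\[
\{|x_1-y_1|<t-y_n,\ |x_i|<t\text{ for }1<i<n\},
\]
and its only nonzero value is $1/(t-y_n)$. Its integral over the slice is thus at most $2(2t)^{n-2}$. Integrating in $t$ gives $(n-1)\int_{E_\e}w(x-y)\,dx\le2^{n-1}$ for every $y$. By \eqref{betagamma},
\[
\lim_{\eta\to0}\beta_\eta(E_\e)^2\ge\frac{\e}{(1+n'\e)^{1/n'}}\ge\frac\e{1+\e}>\frac\e2 .
\]

For each $\e$, choose $\eta$ with $\beta_\eta(E_\e)^2\ge\e/2$. By \eqref{exdeficit}, as $\e\to0$ the deficit tends to zero, while
\[
\frac{\beta_\eta(E_\e)^\sigma}{\delta_\eta(E_\e)}\ge c(n,\sigma)\,\e^{\sigma/2-2}\to\infty\qquad\text{for }0<\sigma<4.
\]
This proves Theorem~\ref{counter}.
\end{example}

\end{document}
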